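# The universal class of the transverse index theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

We determine, in every codimension and with no conjectural input, the characteristic class which occurs in the transverse index theorem of Connes and Moscovici.

Let $\Gamma$ be a pseudogroup of orientation preserving local diffeomorphisms of an $n$-manifold $M$, for instance the holonomy of a foliation. Up to Morita equivalence, $M$ may be taken flat. Let $P$ be the bundle of metrics on $M$, multiplied by a circle when its fibres have odd dimension. It carries the hypoelliptic signature operator $Q$ of [C-M2], whose Chern character is given by a sum of residues. The main theorem of [C-M3] (§IX, Theorem 5) says that this sum comes from the cyclic cohomology of a Hopf algebra, and hence from Gelfand-Fuchs cohomology. There is a universal class $\widetilde L_n\in H^*(WSO_n)$ such that
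$$\mathrm{ch}_*(Q)=\underline\theta(\widetilde L_n)\quad\text{in }HP^*(C_c^\infty(P)\rtimes\Gamma)\tag{1}$$
whenever $\Gamma$ acts freely on $P$.

The theorem does not identify $\widetilde L_n$, and $H^*(WSO_n)$ contains many secondary classes. Connes and Moscovici found $\widetilde L_1=2$ by direct computation. For general $n$ they concluded that $\widetilde L_n$ is a Pontryagin polynomial, assuming the injectivity of the map
$$H_d^*(\Gamma_n,\mathbb R)\to H^*(B\Gamma_n,\mathbb R)\tag{2}$$
attached to the Haefliger groupoid. To our knowledge this injectivity is still open (cf. [Hu]).

The closest later result is that of Perrot and Rodsphon [P-R]. They computed the left hand side of (1), for free group actions, as an equivariant $L$-genus. This gives $\widetilde L_n$ only modulo the classes killed by the characteristic maps, and the kernel of (2) is an obstacle to going further. Gorokhovsky, de Kleijn and Nest [G-K-N] proved an analogue for formal deformations. It rests on the index theorem in Lie algebra cohomology of [B-N-T], which concerns the trace of a deformation and not the residue cocycle of $Q$.

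Our main result (section V, Theorem 3) is the following equality in $H^*(WSO_n)$ itself:
$$\widetilde L_n=2^{[m/2]}\prod_{i}L(y_i)\prod_{i\le j}L(y_i+y_j),\qquad L(y)=\Big(\frac{y/2}{\tanh(y/2)}\Big)^{1/2}.\tag{3}$$
Here $m=\dim P$, and $y_1,\dots,y_n$ are the Chern roots of the complexified normal bundle. In particular no secondary class occurs, whether or not (2) is injective. We do not prove that injectivity.

The proof pairs cyclic cocycles with a family of idempotents parametrized by a foliated space $Y$. The de Rham cohomology of $Y$ is $H^*(BSO(n))$, while its leafwise cohomology is Gelfand-Fuchs cohomology. A Hopf cyclic cocycle gives a leafwise closed form, from which its class can be read off. For the residue cocycle this form extends to a closed form on $Y$, because the residue formula remains a cocycle when vector fields are admitted among its arguments. The extension is then computed by the Atiyah-Singer theorem.

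It remains to ask whether the hypothesis on fixed points in (1) can be removed. Germs of finite order contribute the usual fixed point terms, so the best one could hope for is (1) for all torsion free holonomy. In section VI we show that this is false for every $n\ge3$, even when the groupoid of germs is Hausdorff.

## I. Notations

Cohomology has complex coefficients. Put $K=SO(n)$. Let $\varepsilon=1$ if $n\equiv1,2\pmod 4$, and $\varepsilon=0$ otherwise. The formulas defining $\widetilde L_n$ are local, so until section VI we take $M=\mathbb R^n$ and unroll the auxiliary circle:
$$P=F^+(\mathbb R^n)/K\times\mathbb R^\varepsilon,\qquad G=\mathrm{Diff}^+(\mathbb R^n)\times\mathbb R^\varepsilon .\tag{1}$$
The fibres of $P\to\mathbb R^n$ have even dimension $v=n(n+1)/2+\varepsilon$, and $m=n+v$. As a $K$-space, $P$ is the representation
$$V=\mathbb R^n\oplus S^2\mathbb R^n\oplus\mathbb R^\varepsilon,\tag{2}$$
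whose origin we call $o$.

Let $\mathfrak a$ be the direct sum of $\mathbb R^\varepsilon$ and the Lie algebra of formal vector fields on $\mathbb R^n$. Let $\mathfrak g\subset\mathfrak a$ be its polynomial part. The algebra $H^*(\mathfrak a,K)=H^*(WSO_n)\otimes\Lambda\mathbb R^\varepsilon$ is finite dimensional. A priori we allow $\widetilde L_n$ to involve the second factor.

The projection $\mathfrak a\to\mathfrak{so}(n)$ is a connection. It defines the Chern-Weil map $\mathrm{cw}:\prod_qH^q(BK)\to H^*(\mathfrak a,K)$. Chern roots are the eigenvalues of minus the curvature, with no factor $2\pi i$, as suits the map $\Phi$ below.

Vertical vector fields on $P$ have order 1 and horizontal ones have order 2. We write $U_\psi$ for the unitary action of $\psi\in G$. We use the following facts ([C-M2, §I], [C-M3, §IX]).

a) $Q$ is a differential operator of order 2, and $Q^2$ has scalar invertible principal symbol. For $m$ even, $Q$ anticommutes with a grading $\gamma$. For $m$ odd it is restricted to one eigenspace of the chirality operator, and $\gamma$ denotes the normalizing constant of the odd index formula.

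b) $Q$ commutes with $K$. The operators $[Q,f]$ and $U_\psi^{-1}QU_\psi-Q$ have order at most 1.

c) $Q$ is defined for any fibration equipped with a horizontal distribution and with metrics on its vertical and normal bundles. On a Riemannian product of closed manifolds it represents the product of the signature classes, equivariantly for isometries.

Let $\mathcal B=C^\infty(P)\rtimes G$. Cochains will be evaluated only on tuples with at least one compactly supported entry. They will vanish on monomials $f^iU_{g_i}$ unless $g_0\cdots g_k=1$.

For a compactly supported differential operator $A$, let $\mu_s(A)$ be the coefficient of $t^{-s}$ in the expansion of $\mathrm{Tr}(\gamma Ae^{-tQ^2})$ at $t=0$. It is the integral of a local density. For $s>0$ it is $\Gamma(s)$ times the residue of $\gamma A|Q|^{-2s}$. The residue cocycle $\varphi_Q$ has the components, for $k\equiv m \pmod 2$,
$$\varphi_k(a^0,\dots,a^k)=\sum_\alpha c_{k,\alpha}\,\mu_{k/2+|\alpha|}\big(a^0[Q,a^1]^{(\alpha_1)}\cdots[Q,a^k]^{(\alpha_k)}\big).\tag{3}$$
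Here $A^{(j)}$ is the $j$-th iterated commutator with $Q^2$, and
$$c_{k,\alpha}=\frac{(-1)^{|\alpha|}}{\alpha!\,(\alpha_1+1)(\alpha_1+\alpha_2+2)\cdots(|\alpha|+k)}.$$

A function or form on $G^{p+1}$ is called *smooth* if locally it depends only on the restrictions of the diffeomorphisms to some closed ball, and is smooth on the corresponding open subset of a Fréchet space. Let $\mathcal C^k$ be the space of cochains such that
$$\varphi(U_{\psi_0}f^0U_{\psi_1}^{-1},\dots,U_{\psi_k}f^kU_{\psi_0}^{-1})=\int_PD_\psi(f^0,\dots,f^k),\tag{4}$$
where $D_\psi$ is a multidifferential operator of bounded order, with coefficients smooth on $G^{k+1}\times P$. The $\mathcal C^k$ form a cocyclic module. It contains the images of all Hopf cyclic cochains, whose coefficients are smooth functions of finitely many jets of the $\psi_i$.

The isomorphism $\theta$ of [C-M3, §VII] is built from two maps (see also [C-M4], [Mo]). Let $\mathcal E^{p,q}$ be the space of smooth antisymmetric maps $c:G^{p+1}\to\Omega^q(P)$ with
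$$c(g_0g,\dots,g_pg)=g^*c(g_0,\dots,g_p).$$
A cochain $\omega\in C^*(\mathfrak a,K)$ is a $G$-invariant form on $P^\infty=F^\infty/K\times\mathbb R^\varepsilon$, where $F^\infty$ is the bundle of positive frames of infinite order. The flat structures pulled back by $g_0,\dots,g_p$ give sections of $P^\infty\to P$. These span, equivariantly, a simplex of sections $\sigma_{t,g}$, $t\in\Delta^p$. The first map is
$$C\omega(g_0,\dots,g_p)=\pm\int_{\Delta^p}\sigma^*\omega .\tag{5}$$

The second is Connes' chain map $\Phi$ from $\mathcal E$ to the $(b,B)$ bicomplex of $\mathcal C$ ([Co, III.2.δ]). It uses the differential algebra $(\Omega^*(P)\otimes\Lambda(\delta_g))\rtimes G$, in which $U_g^{-1}dU_g=\delta_g$. We need its value only on a cocycle $c\in\mathcal E^{q,0}$ with constant values. In that case
$$\tilde c(\eta\,\delta_{g_1}\cdots\delta_{g_q})=c(1,g_1,\dots,g_q)\int_P\eta,$$
extended by zero away from the identity of $G$, is a closed graded trace, and
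$$\Phi c\,(a^0,\dots,a^k)=\frac{q!}{k!}\,\tilde c(a^0da^1\cdots da^k),\qquad k=m+q.\tag{6}$$
The integral over $P$ includes the constant which makes $\Phi(1)$ take the value 1 on the Bott generator.

By the definition of $\widetilde L_n$, the Hopf cyclic cocycle underlying $\varphi_Q$ differs from $\theta(\widetilde L_n)$ by a Hopf cyclic coboundary. Hence
$$[\varphi_Q]=\Phi C(\widetilde L_n)\quad\text{in }HP^*(\mathcal C).\tag{7}$$
This is the only property of $\widetilde L_n$ that we shall use.

## II. Cyclic cocycles and families of idempotents

A cyclic $k$-cocycle $\tau$ is the character $\int a^0da^1\cdots da^k$ of a cycle $(\Omega,d,\int)$ ([Co, III.1]). In our case the trace is defined on the differential ideal generated by the compactly supported elements. The periodic class of $\tau$ is that of the $(b,B)$ cocycle $\tau/k!$.

Let $e,e_\infty$ be smooth families of idempotent matrices over $\mathcal B$, parametrized by a manifold $Z$. We assume that they involve finitely many fixed elements of $G$ and that $e-e_\infty$ is compactly supported in $P$. With $D=d_Z+d$, we use Karoubi's Chern form [Ka] to define
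$$\langle\tau,e\rangle=\int\mathrm{tr}\,\big(e\exp(-De\,De)-e_\infty\exp(-De_\infty De_\infty)\big)\in\Omega^*(Z).\tag{1}$$
Its coefficients are universal linear combinations of values of $\tau$ on products of entries of $e,e_\infty$ and their first derivatives. The form is closed, because $D\,\mathrm{tr}\,e(De)^{2j}=\mathrm{tr}(De)^{2j+1}$ and $De$ anticommutes with the involution $2e-1$.

If $e=w\beta w^*$ with $w^*w=1$, the curvature is
$$e(De)^2=w\,\big(\beta(D+w^*Dw)\beta\big)^2\,w^*.\tag{2}$$

**Lemma 1.** a) *The form (1) is unchanged when $\tau$ is replaced by its image under the periodicity operator.*

b) *If $\tau=b\eta$ with $\eta$ cyclic, then (1) has a primitive given by a universal expression of the same kind in $\eta$.*

*Proof.* a) With our normalization, the periodicity operator is the product with the 2-cycle over $\mathbb C=\mathbb Cp$ for which $\int p\,dp\,dp=-1$. The curvature of $e\otimes p$ is the sum of the two curvatures. So (1) is multiplied by $\int p\exp(-dp\,dp)=1$.

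b) Adjoin to $\mathcal B$ a new unit, on which $\eta$ vanishes, and an odd element $\xi$ subject only to $\xi^2=0$. Since $\eta$ is cyclic,
$$\int a^1\xi\cdots a^k\xi=\eta(a^1,\dots,a^k)$$
defines a graded trace. With $d=[\xi,\cdot\,]$ we get a cycle, and expanding the commutators shows that its character is $\pm b\eta$.

Let $R_s$ be the curvature of $e(d_Z+s\xi)e$. Then $R_1=e(De)^2$, while $R_0$ contains no $\xi$ and contributes nothing to the trace. The Chern-Simons formula gives the primitive
$$\pm\int_0^1ds\int\mathrm{tr}\,\big(e\xi e\exp(-R_s)-e_\infty\xi e_\infty\exp(-R_{\infty,s})\big).\qquad\blacksquare$$

## III. A foliated model of $BSO(n)$

Let
$$Y_p=\Delta^p\times G^{p+1}/K,\tag{1}$$
where $K$ acts by simultaneous right translation. A form on $Y$ is a sequence of smooth forms on the $Y_p$ which is compatible with the face maps, as in [D]. We define $Y^K$ and $Y^{\mathbb T}$ by replacing $G$ with $K$, respectively both $G$ and $K$ with a maximal torus $\mathbb T\subset K$.

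The *leaves* of $Y$ are the families
$$(t,x)\mapsto(t,g_0x,\dots,g_px),\qquad x\in G/K,\tag{2}$$
with $g_0,\dots,g_p$ fixed. A *leafwise form* is a compatible sequence of $K$-basic cochains of $\mathfrak g$, with values in the forms on $\Delta^p$ depending smoothly on $\psi\in G^{p+1}$. Here $\mathfrak g$ acts by simultaneous right translation. Let $H^*_{\mathcal F}(Y)$ be the cohomology of the leafwise forms.

**Lemma 1.** *The inclusion of the cochains independent of $(t,\psi)$ is an isomorphism of algebras $H^*(\mathfrak a,K)\to H^*_{\mathcal F}(Y)$.*

*Proof.* This is the argument of van Est and Haefliger [H]. Integration over the simplices maps leafwise forms to the total complex of
$$C^q\big(\mathfrak g,K;C^\infty(G^{p+1})\big).\tag{3}$$
It is a homotopy equivalence, with inverse given by Whitney forms. Indeed the homotopies of [D, Theorem 2.3] involve only the simplex variables and the face maps.

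For fixed $q$, the operator
$$f\mapsto\int_Kf(k,\psi_0,\dots,\psi_{p-1})\,dk$$
preserves basic cochains and contracts (3) onto $C^q(\mathfrak g,K)$.

Finally, $C^*(\mathfrak g,K)$ is the product, and $C^*(\mathfrak a,K)$ the sum, of the weight spaces of the Euler vector field. This field commutes with $K$, so the spaces of nonzero weight are acyclic by Cartan's formula. ∎

Let $r(\psi)\in K$ be the orthogonal factor in the polar decomposition of $\psi'(0)$. Then $r(\psi k)=r(\psi)k$. Put
$$\lambda_i=t_i^2\Big/\sum_jt_j^2,\qquad\vartheta=\sum_i\lambda_i\,r(\psi_i)^{-1}dr(\psi_i).\tag{4}$$
The functions $\lambda_i^{1/2}$ are smooth, and $\vartheta$ is a connection on the principal $K$-bundle over $Y$.

**Lemma 2.** *Restriction to $Y^K$ identifies the cohomology of the forms on $Y$ with $H^*(BK)$. Restriction to the leaves then becomes the map $\mathrm{cw}$.*

*Proof.* The homotopy $\psi_s(y)=s\psi(0)+(\psi(sy)-\psi(0))/s$ retracts $\mathrm{Diff}^+(\mathbb R^n)$ onto $GL^+(n,\mathbb R)$. Follow it by the polar retraction, and contract $\mathbb R^\varepsilon$. This gives a smooth deformation retraction of $G$ onto $K$ commuting with right translations by $K$, hence one of $Y$ onto $Y^K$.

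By [D], the forms on $Y^K$ compute $H^*(BK)$, and each class is represented by a Chern-Weil form of $\vartheta$. Along the leaves, $\vartheta$ and the projection $\mathfrak g\to\mathfrak{so}(n)$ are two connections on the same bundle. Their Chern-Weil forms are therefore leafwise cohomologous. ∎

## IV. The pairing with Gelfand-Fuchs classes

Suppose first that $m$ is even. Clifford multiplication $\Lambda^+V\to\Lambda^-V$ defines a compactly supported class in the $K$-equivariant $K$-theory of $P$. Write it as $[\beta]-[\beta_\infty]$. Here $R$ is a finite dimensional unitary representation of $K$, and $\beta\in C^\infty(P)\otimes\mathrm{End}\,R$ is an invariant projection equal to the constant $\beta_\infty$ outside a compact set.

If $m$ is odd we do the same on $P\times\mathbb R$. We then treat the last coordinate as an additional parameter, over which all the forms below are integrated. By Bott periodicity this amounts to pairing with a class in $K_1$, and we normalize the integral accordingly.

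In both cases, integration along the fibres of the Borel construction gives
$$T=\int_P(\mathrm{ch}\,\beta-\mathrm{ch}\,\beta_\infty)\in\prod_qH^q(BK).\tag{1}$$
The constant term of $T$ is a power of 2, up to sign. So $\mathrm{cw}(T)$ is invertible.

Put $\widehat U_\psi=U_\psi\otimes R(r(\psi))$ and
$$e=\big(\lambda_i^{1/2}\lambda_j^{1/2}\,\widehat U_{\psi_i}\,\beta\,\widehat U_{\psi_j}^{-1}\big)_{0\le i,j\le p}.\tag{2}$$
Define $e_\infty$ in the same way from $\beta_\infty$. Since $\beta$ is invariant, (2) is a family of idempotents on $Y_p$. These families are compatible with the face maps.

Along a leaf, the group elements $\psi_i\psi_j^{-1}$ are constant, so section II applies. For $\tau\in\mathcal C$, the form $\langle\tau,e\rangle$ and the primitives of Lemma II.1 depend smoothly on $\psi$, by (4) of section I. Since $HP^*(\mathcal C)$ is the inductive limit of the cyclic cohomology groups under periodicity, we obtain a map
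$$\langle\,\cdot\,,e\rangle:HP^*(\mathcal C)\to H^*_{\mathcal F}(Y)=H^*(\mathfrak a,K).\tag{3}$$

**Proposition 1.** *For $\omega\in H^q(\mathfrak a,K)$ one has*
$$\langle\Phi C\omega,e\rangle=\epsilon_q\,\omega\cdot\mathrm{cw}(T),$$
*where $\epsilon_q=\pm1$, and $\epsilon_q=1$ if $4$ divides $q$.*

*Proof.* The signs left unspecified below are products of $(-1)^q$, $(-1)^{qm}$ and $(-1)^{q(q-1)/2}$. They equal 1 when $4\mid q$.

We first replace $C\omega$ by a cocycle with constant values. Let $h$ be the radial homotopy operator of $P=V$. If $c'\in\mathcal E^{p,l}$ has closed values and $l>0$, the antisymmetrization of $g_0^*h(g_0^{-1})^*c'$ is a primitive of $c'$ in $\mathcal E^{p,l-1}$. By descending induction on $l$, the cocycle $C\omega$ is cohomologous in $\mathcal E$ to a cocycle $c\in\mathcal E^{q,0}$ with constant values.

Next we identify the class of $c$ in the complex (3) of section III. Evaluating forms at $o$, on the vectors induced by $\mathfrak g$, is a chain map from $\mathcal E$ to that complex. It sends $C\omega$ to the integral over the simplices of the leafwise pullback of $\omega$ by
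$$(t,x)\mapsto\sigma_{t,g}(x\cdot o)\in P^\infty .$$
The constant leafwise form $\omega$ is the pullback by $(t,x)\mapsto j_0^\infty x$.

Both maps lie over $x\cdot o$. The fibres of $P^\infty\to P$ are $G$-invariantly affine spaces, since they consist of the jets of coordinate systems with a given 1-jet. Join the two maps by straight segments. This homotopy is equivariant under $(g_i,x)\mapsto(g_ig^{-1},gx)$, so it gives a primitive which is a leafwise form on $Y$.

Thus the Whitney form of $c$,
$$\mathrm{Wh}(c)=\sum_{i_0,\dots,i_q}c(\psi_{i_0},\dots,\psi_{i_q})\,\lambda_{i_0}\,d\lambda_{i_1}\cdots d\lambda_{i_q},\tag{4}$$
represents $\pm\omega$. We may use $\lambda$ in place of $t$ because the linear homotopy between them preserves the faces.

It remains to compute $\langle\Phi c,e\rangle$, in the manner of [C-M1] and [Lo]. We use the cycle with trace $q!\,\tilde c$. On the leaf $\psi_i=g_ix$ we have $e=w\beta_xw^*$, where $\beta_x=\beta\circ x^{-1}$ and $w$ is the column with entries $\lambda_i^{1/2}U_{g_i}\otimes R(r(\psi_i))$. Then
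$$w^*w=1,\qquad w^*Dw=R(\vartheta)+\sum\lambda_i\delta_{g_i}.$$
By (2) of section II, the curvature is $\Omega_\beta+\sum d\lambda_i\,\delta_{g_i}$. Here $\Omega_\beta$ is the curvature of $\beta_x(d+R(\vartheta))\beta_x$ on the product of the leaf with $P$. The two terms commute, so
$$\langle\Phi c,e\rangle=\pm\int_P\mathrm{tr}\big(\beta_xe^{-\Omega_\beta}-\beta_\infty e^{-\Omega_{\beta_\infty}}\big)\wedge\sum c(1,g_{i_1},\dots,g_{i_q})\,d\lambda_{i_1}\cdots d\lambda_{i_q}.\tag{5}$$

The cocycle identity and $\sum d\lambda_i=0$ allow us to replace the entry $1$ by any $g_{i_0}$. Averaging with the weights $\lambda_{i_0}$ shows that the last sum is $\mathrm{Wh}(c)$.

After the change of variables by $x$ in $P$, the first factor is the restriction to the leaf of a closed form on $Y$. That form is the fibre integral of the Chern form of $[\beta]-[\beta_\infty]$ on $(\Delta^p\times G^{p+1})\times_KP$, so its class is $T$. Lemma III.2 finishes the proof. ∎

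## V. The index formula

Transversally to the leaves, the derivatives of $e$ contain Lie derivatives. We must therefore enlarge $\mathcal B$.

Let $\mathcal D$ be the algebra of differential operators on the bundle on which $Q$ acts, taken even when there is a grading. Let $\mathcal D_0=C^\infty(P)$, and for $j\ge1$ let $\mathcal D_j$ consist of the operators of order at most $3j-1$. This is a $G$-invariant algebra filtration, and Lie derivatives belong to $\mathcal D_1$. We say that elements of $\mathcal D_j\rtimes G$ have *weight* $j$. By b) of section I, such an element satisfies
$$\mathrm{ord}\,a\le3j,\qquad\mathrm{ord}\,[Q,a]\le3j+1.\tag{1}$$

Fix $J$ larger than the top degree of $H^*(\mathfrak a,K)$. The cochains defined on tuples of total weight at most $J$ form a cocyclic module.

**Lemma 1.** *Formula (3) of section I defines a $(b,B)$ cocycle of this module, with finitely many nonzero components. For smooth families $a^i=U_{\psi_i}A^iU_{\psi_{i+1}}^{-1}$, where $\psi_{k+1}=\psi_0$ and both $A^i$ and $\psi_i$ vary, it satisfies*
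$$\partial\,\varphi_k(a^0,\dots,a^k)=\sum_i\varphi_k(a^0,\dots,\partial a^i,\dots,a^k).\tag{2}$$

*Proof.* The operator to which $\mu_s$ is applied is a differential operator depending smoothly on the parameters. Its derivative is given by the Leibniz rule, and $\mu_s$ is a fixed continuous linear form. This proves (2).

We check the cocycle identity on one tuple of the above form. By locality we may assume that all the $A^i$ have compact support. Embed a large ball of $P=\mathbb R^n\times\mathbb R^v$ in $N=S^n\times S^v$, equivariantly and as a fibration. Extend the geometric data $K$-invariantly to $N$, and let $Q_N$ be the resulting operator.

With $\rho$ a real cutoff function equal to 1 near the supports, put
$$\mathbf Q=\bigoplus_{i=0}^k\big(Q_N+\rho\,(U_{\psi_i}^{-1}QU_{\psi_i}-Q)\,\rho\big),\qquad\mathbf a^i=A^i\otimes E_{i,i+1},$$
where the $E_{ij}$ are matrix units, with indices modulo $k+1$. Then $\mathbf Q$ is selfadjoint and $\mathbf Q^2$ has scalar invertible principal symbol. By locality, each term of $(b+B)\varphi_Q(a^0,\dots,a^k)$ equals the corresponding term for $\mathbf Q$ and the $\mathbf a^i$.

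Consider the cochains of [J-L-O],
$$t^{l/2}\int_{\Delta^l}\mathrm{Tr}\big(\gamma\,x^0e^{-s_0t\mathbf Q^2}[\mathbf Q,x^1]e^{-s_1t\mathbf Q^2}\cdots[\mathbf Q,x^l]e^{-s_lt\mathbf Q^2}\big)\,ds.\tag{3}$$
They are defined when the $x^i$ are differential operators. Indeed, some $s_i$ is at least $1/(l+1)$, so one heat operator is uniformly smoothing, while the others are uniformly bounded on each Sobolev space. The proof that (3) is a $(b,B)$ cocycle uses only the Leibniz rule, Duhamel's formula and the trace property. It therefore applies to these arguments.

Now move the heat operators to the right by the commutator expansion, as in [C-M2, §II]. The term of index $\alpha$ is
$$c_{l,\alpha}\,t^{l/2+|\alpha|}\,\mathrm{Tr}(\gamma A_\alpha e^{-t\mathbf Q^2}),\qquad A_\alpha=x^0[\mathbf Q,x^1]^{(\alpha_1)}\cdots[\mathbf Q,x^l]^{(\alpha_l)}.$$
A commutator with $\mathbf Q^2$ raises the order by at most 3. By (1), $A_\alpha$ has order at most $3J+l+3|\alpha|$. The homogeneous dimension of $N$ is $v+2n$, so this term is
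$$O\big(t^{(l+|\alpha|-3J-v-2n)/4}\big).$$
The remainders obey the same order count. Hence the constant term of (3) at $t=0$ is the residue formula, and only indices with $l+|\alpha|\le3J+v+2n$ contribute. Taking constant terms in the cocycle identity for (3) proves the lemma. ∎

The passage from a finite $(b,B)$ cocycle to a cyclic cocycle is given by universal formulas in the cyclic operators. These preserve (2). We thus get a cyclic cocycle $\tau_Q$, defined in weight at most $J$ and satisfying (2), whose restriction to $\mathcal B$ represents $[\varphi_Q]\in HP^*(\mathcal C)$.

A first derivative of $e$ in any direction of $Y$ has weight 1. Formula (1) of section II therefore defines $\langle\tau_Q,e\rangle$ as a form on all of $Y$, in degrees at most $J$. By (2), the proof that it is closed remains valid in degrees less than $J$. Its restriction to the leaves is the form of section IV.

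Let $\mathrm{Ind}\in R(K)$ be the equivariant index pairing of $Q_N$ with $[\beta]-[\beta_\infty]$. For $m$ odd this is an equivariant spectral flow.

**Lemma 2.** *In degrees less than $J$, the class of $\langle\tau_Q,e\rangle$ in $H^*(BK)$ is $\mathrm{ch}(\mathrm{Ind})$.*

*Proof.* Since $H^*(BK)\to H^*(B\mathbb T)$ is injective, we restrict to $Y^{\mathbb T}$. There $e=w\beta w^*$, where $w$ has entries $\lambda_i^{1/2}\widehat U_{k_i}$ with $k_i\in\mathbb T$.

The operators $\widehat U_k$ and their infinitesimal generators generate a commutative algebra $\mathcal U$. It commutes with $Q$ and with $\mathcal B_{\mathbb T}=(C^\infty(P)\otimes\mathrm{End}\,R)^{\mathbb T}$. For monomials $u^i\in\mathcal U$ whose group elements multiply to 1, and $a^i\in\mathcal B_{\mathbb T}$, we have
$$\tau_Q(u^0a^0,\dots,u^ka^k)=\tau^u_Q(a^0,\dots,a^k),\qquad u=u^0\cdots u^k .$$
Here $u$ is a polynomial in the infinitesimal generators, and $\tau^u_Q$ is obtained by inserting $u$ in all the traces.

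We may therefore compute in a cycle in which $d$ vanishes on $\mathcal U$. By (2) of section II, the curvature is $\beta(D\beta)^2+d\vartheta$, where the Lie algebra of $\mathbb T$ acts through $\widehat U$. It follows that
$$\langle\tau_Q,e\rangle=I(\exp(-d\vartheta)),\qquad I(u)=\langle\tau^u_Q,[\beta]-[\beta_\infty]\rangle.\tag{4}$$

By locality, $I(u)$ can be computed on $N$. Decompose the Hilbert space of $Q_N\otimes1_R$ into weight spaces $\mathcal H_\nu$, on which $u$ acts by the scalar $u(\nu)$. Suppose that all the $u(\nu)$ are nonnegative integers, and form
$$\mathcal H^u=\bigoplus_\nu\mathcal H_\nu\otimes\mathbb C^{u(\nu)}.$$
The trace of an invariant operator $A$ on $\mathcal H^u$ is $\mathrm{Tr}(uA)$. Since $u$ is a differential operator, $\mathcal H^u$ carries a regular spectral triple over $C^\infty(N,\mathrm{End}\,R)^{\mathbb T}$ with simple discrete dimension spectrum. Its residue cocycle represents $\tau_Q^u$.

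The local index formula ([C-M2]; see [C-M3, §IX, Theorem 4 and (33)] for its form with $Q$) now gives
$$I(u)=\sum_\nu u(\nu)\,\mathrm{Ind}_\nu,$$
where $\mathrm{Ind}_\nu$ is the multiplicity of $\nu$ in $\mathrm{Ind}$. The polynomials with nonnegative integer values on the weight lattice span all polynomials. So the equality holds for every $u$, and (4) is the Chern form of $\mathrm{Ind}$. ∎

For an oriented real bundle of rank $m$ with Pontryagin roots $x_j$, put
$$\mathcal L=2^{[m/2]}\prod_j\frac{x_j/2}{\tanh(x_j/2)}.$$

**Theorem 3.** *For every $n\ge1$, the universal class of the transverse index theorem is*
$$\widetilde L_n=\mathrm{cw}(\mathcal L(V))=2^{[m/2]}\prod_iL(y_i)\prod_{i\le j}L(y_i+y_j)\quad\in H^*(WSO_n).$$
*In particular it is a rational polynomial in the Pontryagin classes.*

*Proof.* Deform the geometric data on $N$, invariantly, to those of a Riemannian product. The principal symbol stays invertible, so $\mathrm{Ind}$ does not change. By c) of section I, it is the equivariant index of the signature operator paired with $[\beta]-[\beta_\infty]$.

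This $K$-theory class is supported in $P$, where the tangent bundle is equivariantly $P\times V$. The index theorem for families [A-S], applied to the Borel construction, gives
$$\mathrm{ch}(\mathrm{Ind})=\mathcal L(V)\,T.$$
By Lemma 2 and Lemma III.2,
$$\langle\varphi_Q,e\rangle=\mathrm{cw}(\mathcal L(V))\,\mathrm{cw}(T).$$
On the other hand, (7) of section I and Proposition IV.1 give
$$\langle\varphi_Q,e\rangle=\sum_q\epsilon_q(\widetilde L_n)_q\,\mathrm{cw}(T).$$

Cancel the invertible factor $\mathrm{cw}(T)$. Since $\mathcal L(V)$ lives in degrees divisible by 4, the other components of $\widetilde L_n$ vanish, and the remaining signs are 1. Finally, the Chern roots of $V\otimes\mathbb C$ are the $y_i$, the $y_i+y_j$ with $i\le j$, and $\varepsilon$ additional zeros. ∎

## VI. Degenerate fixed points

In this section the crossed product is the convolution algebra of the groupoid of germs, and cyclic cochains are continuous. The class $\mathrm{ch}_*(Q)$ is the Chern character of the Fredholm module of $Q$, which exists with no hypothesis on fixed points.

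The part of cyclic cohomology carried by a loop of infinite order is governed by the Euler class of a central extension ([Bu], [Cr]). We realize an extension whose Euler class is not nilpotent by smooth germs. The construction uses a Liouville cocycle, in the spirit of [A-K].

Let $\Lambda$ be the free abelian group on generators $\mathbf e_1,\mathbf e_2,\dots$, and let $W=\mathbb R/\mathbb Z\times\mathbb R$, with coordinates $(x,r)$. Given a free action of $\Lambda$ on $W$ and an open subgroupoid $\mathcal N\subset\Lambda\ltimes W$, put $S(w)=\{k:(k,w)\in\mathcal N\}$. A *tower* is a disjoint union $\bigcup_{k\in S}kD$, where $D$ is an open disc on which $S(w)$ equals a fixed finite set $S$. Towers are $\mathcal N$-invariant.

**Lemma 1.** *There are a free, smooth, orientation preserving action of $\Lambda$ on $W$ and an open subgroupoid $\mathcal N$ with unit space $W$ such that:*

a) *$\Lambda$ acts on the circle $X=\{r=0\}$ by rotations, and $\mathcal N$ contains $\Lambda\ltimes X$;*

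b) *some countable disjoint union $U$ of towers is dense in $W$.*

*Proof.* Let $q_j=4^{j!}$ and $\rho_j=q_j/q_{j+1}=q_j^{-j}$. Choose a sequence $i(j)$ taking every positive integer value infinitely often. For $k\in\Lambda$, with maximum norm $\|k\|$, put
$$\alpha(k)=\sum_l\frac{k_{i(l)}}{q_{l+1}},\qquad\theta_j(k)=q_j\sum_{l\ge j}\frac{k_{i(l)}}{q_{l+1}}.$$
Then $q_j\alpha(k)\equiv\theta_j(k)\pmod 1$, and
$$|\theta_j(k)-\rho_jk_{i(j)}|\le\tfrac12\rho_j\|k\|.\tag{1}$$
For $k\ne0$, take $j$ large with $|k_{i(j)}|=\|k\|$. Then $0<|\theta_j(k)|<1$, so $\alpha(k)\notin\mathbb Z$.

Let $\phi_j(x)=j\sin^2(\pi q_jx)$ and
$$c(k,x)=\sum_j\big(\phi_j(x+\alpha(k))-\phi_j(x)\big).$$
The $j$-th term is $O(jq_j^{s}\rho_j)$ in the $C^s$ norm, so $c$ is a smooth cocycle. We obtain a free action
$$k\cdot(x,r)=(x+\alpha(k),e^{c(k,x)}r).$$

Choose a dense sequence $w_d=(x_d,r_d)$ with $x_d$ dyadic and $r_d\ne0$. Let $F_d\subset\mathbb Z^d$ consist of $0$ and the points reached from it by unit steps through points $k$ with $|r(kw_d)|\le2$. We claim that $F_d$ is finite.

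For all large $j$, $q_jx_d$ is an integer. Since the $\phi_l$ are nonnegative,
$$c(k,x_d)\ge j\sin^2(\pi\theta_j(k))-\sum_l\phi_l(x_d),$$
and the last sum is finite. So for large $j$, $\theta_j(k)$ is within $1/4$ of an integer for all $k\in F_d$. A unit step changes $\theta_j$ by less than $1/2$, hence $|\theta_j|\le1/4$ on $F_d$. Apply this to $d$ large indices with $i(j)=1,\dots,d$. By (1), $F_d$ is bounded.

Choose $0<\eta_i\le1$ with $\eta_i<\frac12|r(kw_d)|$ for all $d<i$ and $k\in F_d$. Let $\mathcal N$ be generated by the units and by the arrows $w\to\mathbf e_iw$ whose two ends satisfy $|r|<\eta_i$. Then a) holds.

For $w$ near $w_d$ we have $S(w)\subset F_d$. Indeed, from a point $kw$ with $k\in F_d$, no step of index $i>d$ is allowed, and an allowed step of index $i\le d$ stays in $F_d$. The finite set $S(w)$ is lower semicontinuous in $w$, so it is locally constant on a dense open subset of this neighbourhood.

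It follows that every nonempty invariant open set contains a tower. A maximal disjoint family of towers therefore satisfies b). ∎

Let $\widetilde\Lambda$ be the central extension of $\Lambda$ by $\langle z\rangle\cong\mathbb Z$ in which the lifts of $\mathbf e_{2i-1},\mathbf e_{2i}$ have commutator $z$ and the other pairs of generators commute. Its class is $\kappa=\sum\mathbf e_{2i-1}^*\wedge\mathbf e_{2i}^*$. By a), the homotopy quotient of $X$ by $\mathbb Z^{2l}$ is a torus mapping to $B\mathcal N$, and $\kappa^l$ is nonzero on it. Thus
$$\kappa^l\ne0\ \text{ in }H^*(B\mathcal N)\quad\text{for all }l.\tag{2}$$

Let $\mathcal Z\subset\widetilde\Lambda\ltimes W$ be the inverse image of $\mathcal N$, and choose lifts $\tilde k$ of the elements $k\in\Lambda$. For an arrow $(h,w)$ going from $kD$ to $k'D$ in a tower, define $\ell(h,w)$ by $\tilde k'^{-1}h\tilde k=z^{\ell(h,w)}$. Then $\ell:\mathcal Z|_U\to\mathbb Z$ is a homomorphism with $\ell(z,w)=1$. For fixed $h$ it is constant on each disc.

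Let $f_j$ be a smooth invariant function which is positive on the $j$-th tower and zero elsewhere. Since $\widetilde\Lambda$ is countable, we can take the $f_j$ so small that $f=\sum f_j$ and all the series $\sum f_j\,\ell(h,\cdot)$ converge in $C^\infty$. Then $f\ell$, extended by zero, is a smooth real homomorphism on $\mathcal Z$. It vanishes to infinite order over $W\setminus U$.

For $n\ge3$ and $s\in[0,1]$, let $\mathcal Z$ act on the flat manifold $M=W\times\mathbb R^{n-2}$ by
$$h\cdot(w,y)=\big(hw,\ y+s\,f(w)\,\ell(h,w)\,(1,0,\dots,0)\big).\tag{3}$$
Let $\mathcal G_s$ be the corresponding groupoid over $P$, and let $\Gamma$ be the pseudogroup generated for $s=1$.

Since $\Lambda$ acts freely and $f>0$ on a dense set, distinct arrows have distinct germs for $s=1$. The groupoid of germs of $\Gamma$ is therefore an open subset of $\widetilde\Lambda\times M$. Its isotropy groups are trivial over $U$ and equal to $\langle z\rangle$ elsewhere.

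**Theorem 2.** *For every $n\ge3$, the pseudogroup $\Gamma$ has a Hausdorff, torsion free groupoid of germs, and $\mathrm{ch}_*(Q)$ is not in the range of $\underline\theta$.*

*Proof.* The strings whose product in $\widetilde\Lambda$ is $z^j$ define a direct summand of the cyclic complex. The range of $\underline\theta$ has no component in these summands for $j\ne0$. We show that $\mathrm{ch}_*(Q)$ has one.

We first attach a topological invariant to cyclic cocycles. For a Hausdorff étale groupoid $\mathcal G$, let $\Sigma_k\subset\mathcal G^{k+1}$ be the space of cyclically composable strings. These form a cyclic space whose structure maps are local homeomorphisms. By [B-N, §3], passing from $C_c^\infty(\mathcal G^{k+1})$ to germs along $\Sigma_k$ is a quasi-isomorphism of cyclic modules.

These germs are the compactly supported sections of a soft sheaf which contains the constants. Let $\mathbb H^*(\Sigma)$ be the cyclic cohomology of $R\Gamma_c(\Sigma_\bullet,\mathbb C)$, where the structure maps act by summation over fibres. The inclusion of the constants gives
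$$\iota:HC^*(C_c^\infty(\mathcal G))\to\mathbb H^*(\Sigma).\tag{4}$$
This map commutes with periodicity. It is natural for open subgroupoids, for restriction to closed invariant submanifolds, and for quotients by a central subgroup acting trivially.

If the $\Sigma_k$ are compatibly oriented $m$-manifolds, Poincaré duality and [L, Theorem 7.2.3] give $\mathbb H^k(\Sigma)=H^{k+m}_{S^1}(|\Sigma|)$. Periodicity is then multiplication by a generator $u$ of $H^2(BS^1)$.

Consider now $s=0$. The element $z$ acts trivially, and the Fredholm module comes from $\mathcal N\ltimes P$. For this groupoid $\Sigma$ is the nerve, whose Borel construction is $B\mathcal N\times BS^1$ ([B-N], [L, §7.3]). So for some $l$,
$$\iota(\mathrm{ch}_*Q)=\alpha(u)=\sum_{i=0}^l\alpha_iu^{l-i},\qquad\alpha_i\in H^{2i}(B\mathcal N).\tag{5}$$
We have $\alpha_0\ne0$. Indeed, on a ball in $P$ the map $\iota$ is an isomorphism in the periodic theory, by the computation of cyclic homology in [Co1] and the Poincaré lemma. On that ball $Q$ has index $\pm2^{[m/2]}$ on the Bott generator.

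Let $\Sigma^j_0$ be the space of strings of $\mathcal G_0$ with product $z^j$. Its Borel construction is an oriented fibration over $B\mathcal N\times BS^1$, with fibre $B\mathbb Z\simeq S^1$. The Euler class restricts to $\kappa$ on $B\mathcal N$. It restricts to $\pm ju$ on $BS^1$, because the circle acts on the fibre with degree $j$ ([Bu], [L, §7.3]). Choose the sign of $u$ so that the Euler class is $\kappa-ju$.

Suppose that the pullback of $u^a\alpha(u)$ to $\Sigma_0^j$ vanishes for $j=1,\dots,l+1$. By the Gysin sequence, $u^a\alpha(u)$ is divisible by each $\kappa-ju$. Substituting $u=\kappa/j$ gives
$$\sum_{i=0}^lj^i\,\alpha_i\,\kappa^{a+l-i}=0\qquad(j=1,\dots,l+1).$$
This Vandermonde system forces $\alpha_0\kappa^{a+l}=0$, contrary to (2). Hence there is $j\ge1$ such that no power of $u$ kills the component of $\iota(\mathrm{ch}_*Q)$ in $\mathbb H^*(\Sigma_0^j)$.

Finally we pass to $s=1$. Put $s=\sin^2\pi\zeta$ with $\zeta\in\mathbb R/\mathbb Z$, and assemble the $\mathcal G_s$ into a groupoid $\mathcal G$ over $P\times\mathbb R/\mathbb Z$. Let $\mathrm{ev}_0$ and $\mathrm{ev}_1$ be the restrictions to $s=0$ and $s=1$. Then
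$$\mathrm{ev}_0^*\,\mathrm{ch}_*(Q)=\mathrm{ev}_1^*\,\mathrm{ch}_*(Q)\quad\text{in }HP^*(C_c^\infty(\mathcal G)).\tag{6}$$

To see this, represent the Fredholm module, after the usual doubling, by a properly supported operator $F$ of order 0 with $F^2=1$. It is independent of $s$. For the representations $\pi_\zeta$ given by (3), the commutator $[F,\pi_\zeta(a)]$ has order $-1$, and $\partial_\zeta\pi_\zeta(a)$ has order at most 2. In sufficiently high cyclic degree, all terms of the homotopy formula for the Chern character ([Co1, Part I, §5]) are therefore of trace class. That formula gives (6).

Let $\Sigma^j$ be the space of cyclically composable strings of $\mathcal G$ with product $z^j$. They lie over the fixed set of $z^j$, which is $\{s=0\}\cup\{f=0\}$. On this set the action on $P$ is that of $s=0$, because $f\ell$ is flat where $f=0$. Setting $\zeta=0$ is thus a proper $\mathcal Z$-equivariant retraction. It splits the restriction $R\Gamma_c(\Sigma^j)\to R\Gamma_c(\Sigma^j_0)$, so $\mathbb H^*(\Sigma_0^j)\to\mathbb H^*(\Sigma^j)$ is injective.

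The left hand side of (6) therefore has a nonzero $z^j$-component. The same must hold for $\mathrm{ch}_*(Q)$ on $\mathcal G_1$. ∎

The theorem concerns the equality of cohomology classes. We do not claim that a $K$-theory class detects the difference.

## Appendix: low codimensions

Write the nonzero $y_i$ as $\pm x_j$, and let $p_k$ be the elementary symmetric functions of the $x_j^2$. Summing over the Pontryagin roots $x$ of $V$, one finds
$$\sum x^2=(n+3)\,p_1,\qquad\sum x^4=(n+15)\,p_1^2-2(n+9)\,p_2 .$$
Since
$$\log\frac{x/2}{\tanh(x/2)}=\frac{x^2}{12}-\frac{7x^4}{1440}+\cdots,$$
Theorem V.3 gives
$$\widetilde L_n=2^{[m/2]}\Big(1+\frac{n+3}{12}\,p_1+\frac{(5n^2+23n-60)\,p_1^2+14(n+9)\,p_2}{1440}+\cdots\Big).$$
Pontryagin monomials of degree greater than $2n$ vanish in $H^*(WSO_n)$. For $n=1,2,3,4$ we have $m=3,6,9,14$, and so
$$\widetilde L_1=2,\qquad\widetilde L_2=8+\tfrac{10}{3}\,p_1,\qquad\widetilde L_3=16+8\,p_1,$$
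$$\widetilde L_4=128+\tfrac{224}{3}\,p_1+\tfrac{448}{45}\,p_1^2+\tfrac{728}{45}\,p_2 .$$
The first value agrees with the direct computation in the appendix of [C-M3]. The second confirms the remark made there that $p_1$ occurs for $n=2$.

## Bibliography

[A-K] D. V. Anosov and A. B. Katok: New examples in smooth ergodic theory. Ergodic diffeomorphisms, *Trans. Moscow Math. Soc.* **23** (1970), 1-35.

[A-S] M. F. Atiyah and I. M. Singer: The index of elliptic operators IV, *Ann. of Math.* **93** (1971), 119-138.

[B-N] J.-L. Brylinski and V. Nistor: Cyclic cohomology of étale groupoids, *K-Theory* **8** (1994), 341-365.

[B-N-T] P. Bressler, R. Nest and B. Tsygan: Riemann-Roch theorems via deformation quantization I, II, *Adv. Math.* **167** (2002), 1-73.

[Bu] D. Burghelea: The cyclic homology of the group rings, *Comment. Math. Helv.* **60** (1985), 354-365.

[Co] A. Connes: Noncommutative geometry, Academic Press (1994).

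[Co1] A. Connes: Non-commutative differential geometry, *Publ. Math. IHÉS* **62** (1985), 41-144.

[C-M1] A. Connes and H. Moscovici: Cyclic cohomology, the Novikov conjecture and hyperbolic groups, *Topology* **29** (1990), 345-388.

[C-M2] A. Connes and H. Moscovici: The local index formula in noncommutative geometry, *GAFA* **5** (1995), 174-243.

[C-M3] A. Connes and H. Moscovici: Hopf algebras, cyclic cohomology and the transverse index theorem, *Comm. Math. Phys.* **198** (1998), 199-246.

[C-M4] A. Connes and H. Moscovici: Differentiable cyclic cohomology and Hopf algebraic structures in transverse geometry, arXiv:math/0102167.

[Cr] M. Crainic: Cyclic cohomology of étale groupoids: the general case, *K-Theory* **17** (1999), 319-362.

[D] J. L. Dupont: Simplicial de Rham cohomology and characteristic classes of flat bundles, *Topology* **15** (1976), 233-245.

[G-K-N] A. Gorokhovsky, N. de Kleijn and R. Nest: Equivariant algebraic index theorem, arXiv:1701.04041.

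[H] A. Haefliger: Differentiable cohomology, in *Differential topology (Varenna, 1976)*, Liguori, Naples (1979).

[Hu] S. Hurder: Classifying foliations, arXiv:0804.1240.

[J-L-O] A. Jaffe, A. Lesniewski and K. Osterwalder: Quantum K-theory I. The Chern character, *Comm. Math. Phys.* **118** (1988), 1-14.

[Ka] M. Karoubi: Homologie cyclique et K-théorie, *Astérisque* **149** (1987).

[L] J.-L. Loday: Cyclic homology, Springer (1992).

[Lo] J. Lott: Superconnections and higher index theory, *GAFA* **2** (1992), 421-454.

[Mo] H. Moscovici: Geometric construction of Hopf cyclic characteristic classes, arXiv:1404.5936.

[P-R] D. Perrot and R. Rodsphon: An equivariant index theorem for hypoelliptic operators, arXiv:1412.5042.
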